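\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\um}{\underline m}
\newcommand{\uF}{\underline F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\dto}{\stackrel{d}{\to}}

\title{A CLT for the LSS of sample covariance matrices\\ with arbitrary population spectra}
\author{Claude}
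\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem (CLT) for linear spectral statistics (LSS) of a sample covariance matrix whose population covariance matrix is arbitrary. Any number of population eigenvalues may diverge, at any rates and without gaps. No limiting population spectrum is needed, and the dimension need not be comparable to the sample size. The entries have four moments, and the test functions are smooth but need not be analytic. The mean and covariance are explicit, and the CLT holds jointly for several statistics with no condition on the population eigenvectors. This extends the theorem of Liu, Hu, Bai and Song, which allows a fixed number of diverging spikes above a bounded bulk. As applications, we obtain the distributions of the likelihood ratio and Nagao statistics under general alternatives and a phase transition for power-law spectra.
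\end{abstract}

\noindent\textit{MSC:} Primary 60B20; secondary 60F05.

\noindent\textit{Keywords:} Linear spectral statistic, sample covariance matrix, unbounded spectrum, martingale.

\section{Introduction}

Let $B=n^{-1}TXX^*T^*$, where $X$ is a $p\times n$ matrix of independent standardized variables and $T$ is a deterministic $p\times p$ matrix. Thus $B$ is the sample covariance matrix of $n$ observations with population covariance $\Sigma=TT^*$. The linear spectral statistic (LSS) associated with a function $f$ is $\tr f(B)$. \citet{BS04} showed that it is asymptotically normal when $p/n$ converges, $f$ is analytic, $\|\Sigma\|$ is bounded and the entries have Gaussian fourth moments. \citet{PZ08} and \citet{ZBY15} relaxed the moment matching under structural conditions on $T$. \citet{NY16} removed those conditions and admitted smooth $f$, and \citet{YZ26} allow dependent coordinates. All of these results keep $\|\Sigma\|$ bounded.

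Less is known when $\|\Sigma\|\to\infty$. The closest work is that of \citet{LHBS22,LHBS23}. They prove a CLT for analytic $f$ when $\Sigma$ has a \emph{fixed} number of diverging spikes and its remaining eigenvalues are bounded and have a limiting distribution. Their joint CLT needs further conditions on $T$, which they conjecture to be removable. \citet{ZZPZ22} study the joint law of spiked eigenvalues and LSS. \citet{Yin22} lets the number of spikes grow, for polynomials when $\|\Sigma\|=O(\log p)$, and for $x$ and $x^2$ under up to sixteen moments. \citet{Yin26} accommodates a divergent norm and general growth of $p$ and $n$ by normalizing the matrix before the test function is applied. \citet{K24} estimates trace functionals in Gaussian models, with errors governed by the effective rank of $\Sigma$.

Several common models do not consist of finitely many spikes and a bulk.
\begin{itemize}
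\item \textbf{Many factors.} A factor model may have a growing number of factors, with strengths ranging from weak to pervasive.
\item \textbf{Long memory.} The covariance matrix of a long-memory series has a growing number of unbounded eigenvalues, which merge into the bulk \citep{MNT19}.
\item \textbf{Power-law features.} In regression with many features, the population eigenvalues often decay like a power of their index, and $p$ may be much larger than $n$ \citep{CM24}.
\end{itemize}

This paper makes three contributions. First, we prove a CLT for every $\Sigma$ and every $p$, under a fourth moment condition. The test function may act on all scales of the spectrum at once, and the centering and variance are explicit. Second, the CLT holds jointly for several LSS without conditions on $T$. Third, we determine the order of the variance, which gives checkable conditions for nondegeneracy.

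The proof does not separate large eigenvalues from small ones. We insert the observations one at a time and represent those not yet inserted by a deterministic matrix. This interpolation comes from \citet{CM24}, who use it for first-order approximations in ridge regression. It is a discrete relative of the method of characteristics \citep{vSW19}. We expand the log-determinant to second order along the interpolation, and the mean and covariance come from a scalar Riccati equation. As in \citet{NY16}, smooth functions are handled by the Helffer--Sj\"ostrand formula. The errors must then be summed over arbitrarily many scales using only four moments. To do this we compare $\Sigma$, at each scale, with a version whose eigenvalues are capped just below that scale.

Section~\ref{s2} gives the notation and assumptions, and Section~\ref{s3} the main results. Applications are in Section~\ref{s4} and proofs in Section~\ref{s5}. Two auxiliary estimates are proved in the Appendix.

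\section{Notation and assumptions}\label{s2}

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the spectral, Frobenius and trace norms, $F^\top$ for the transpose, and $\re F=(F+F^*)/2$. Positive constants $c$ and $C$ do not depend on $n$ and may change from line to line. Limits are taken as $n\to\infty$, and $p=p_n\ge1$ is arbitrary. The columns of $X=(x_{ij})$ are $x_1,\dots,x_n$. Put $R=T^*T$ and $c_n=p/n$. Let $\rho_1\ge\dots\ge\rho_p$ be the eigenvalues of $R$, which are those of $\Sigma$, and let $H_n$ be their empirical distribution.

\begin{assumption}\label{A1}
For each $n$ the real or complex variables $x_{ij}$ are independent, with $\E x_{ij}=0$ and $\E|x_{ij}|^2=1$. The moments $\E x_{ij}^2$ and $\E|x_{ij}|^4$ do not depend on $i,j,n$, and the family $\{|x_{ij}|^4\}$ is uniformly integrable. We put $\alpha_x=|\E x_{ij}^2|^2$ and $\beta_x=\E|x_{ij}|^4-\alpha_x-2$.
\end{assumption}

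\begin{remark}
This covers i.i.d.\ entries with a finite fourth moment, the setting of \citet{LHBS23}. The weaker Lindeberg condition of \citet{LHBS22}, which is averaged over the rows, is not enough. Indeed, for $f(x)=x$ and $\Sigma=\mathrm{diag}(n,1,\dots,1)$ the statistic is dominated by the first row, and that condition does not make $n^{-1/2}\sum_j(|x_{1j}|^2-1)$ asymptotically normal.
\end{remark}

\begin{assumption}\label{A2}
For a constant $\delta\in(0,1)$, the number $\tau=\tau_n>0$ satisfies
\[
\tr\Sigma(\Sigma+\tau I)^{-1}\le(1-\delta)n .
\]
\end{assumption}

\begin{remark}
This does not restrict $\Sigma$, since $\tau=2\tr\Sigma/n$ works for every $\Sigma\ne0$. It only fixes the finest scale on which the test functions may vary. If $p=O(n)$ and at most $(1-2\delta)n$ eigenvalues of $\Sigma$ exceed some constant, then $\tau$ can be a constant. This is the case when $p=O(n)$ and $(H_n)$ is tight. If $p\le(1-\delta)n$, every $\tau>0$ works.
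\end{remark}

Let $\cD=(\tau+x)\,d/dx$. Throughout, $q$ is a sufficiently large absolute constant, which we do not optimize.

\begin{assumption}\label{A3}
Each test function $f$ is real and belongs to $C^q[0,\infty)$. It has a continuous nondecreasing weight $W>0$ such that, for all $0\le x\le y$,
\begin{gather}
W(y)\le C_0\Big(\frac{\tau+y}{\tau+x}\Big)^{a}W(x),\label{doubling}\\
\sum_{i=1}^q|\cD^if(0)|+\sum_{i=2}^q\int_0^x|\cD^if(t)|\frac{dt}{\tau+t}\le W(x).\label{weight}
\end{gather}
Both $f$ and $W$ may depend on $n$, but $C_0$ and $a\ge1$ may not.
\end{assumption}

\begin{remark}
Condition \eqref{weight} implies $|\cD f|\le W$. Suppose $\tau$ is constant. For a polynomial of degree $k$ one can take $W=C(1+x)^k$, and for $(1+x)^\eta$ with $\eta>0$ one can take $W=C(1+x)^\eta$. A constant weight works for $\log(1+x)$ and for compactly supported $f$. Products such as $(1+x)\log(1+x)$ are also covered. Unlike Assumption~4 of \citet{LHBS22}, our condition does not require analyticity, but it does restrict the higher derivatives at infinity. Neither class contains the other.
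\end{remark}

Let $F^{c_n,H_n}$ be the Mar\v cenko--Pastur law with parameters $c_n$ and $H_n$, and let $\uF=(1-c_n)\delta_0+c_nF^{c_n,H_n}$. The Stieltjes transform $\um$ of $\uF$ satisfies \citep{S95}
\begin{equation}\label{MP}
z=-\frac1{\um}+\frac1n\sum_i\frac{\rho_i}{1+\um\rho_i}.
\end{equation}
For $z\notin[0,\infty)$ put
\[
b(z)=-z\um(z),\qquad A(z)=bR(bR-zI)^{-1}=\um R(I+\um R)^{-1}.
\]
Then \eqref{MP} reads $1-b=n^{-1}\tr A$. Define
\[
\Theta_1(z,z')=\frac{\tr A(z)A(z')}n,\qquad
\Theta_2(z,z')=\frac{\tr A(z)A(z')^\top}n,\qquad
\Theta_3(z,z')=\frac1n\sum_iA(z)_{ii}A(z')_{ii}.
\]
Lemma~\ref{Ldet} shows that these have modulus less than one. With the principal logarithm, set
\begin{align*}
\cM(z)&=\tfrac12\log\{1-\alpha_x\Theta_2(z,z)\}-\tfrac12\beta_x\Theta_3(z,z),\\
\cK(z,z')&=-\log(1-\Theta_1)-\log(1-\alpha_x\Theta_2)+\beta_x\Theta_3 .
\end{align*}
For matrices $F$ and $G$ we also write
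\[
\cQ(F,G)=\tr FG+\alpha_x\tr FG^\top+\beta_x\sum_iF_{ii}G_{ii}.
\]

Let $H$ be analytic outside an interval $[0,\lambda]$, vanish at infinity, and grow no faster than $|\im z|^{-(q-2)}$ near the real line. Extend $f$ to a $C^q$ function on $\mathbb R$ and set
\begin{equation}\label{pair}
\langle f,H\rangle=\lim_{\varepsilon\downarrow0}\frac1{2\pi i}\int_{-1}^{\lambda+1}f'(x)\{H(x+i\varepsilon)-H(x-i\varepsilon)\}\,dx .
\end{equation}
The jump of $H$ is a distribution of order at most $q-1$ supported on $[0,\lambda]$. Hence the limit exists and does not depend on the extension \citep[Theorems 3.1.11 and 2.3.3]{H90}. For analytic $f$ it equals $-(2\pi i)^{-1}\oint f'(z)H(z)\,dz$, taken counterclockwise around $[0,\lambda]$. For a kernel in two variables, $\langle f\otimes g,\cdot\rangle$ means that \eqref{pair} is applied in each variable.

\section{Main results}\label{s3}

The centered LSS, its mean correction and its covariance are
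\[
Y(f)=\tr f(B)-p\int f\,dF^{c_n,H_n},\qquad
\mu(f)=\langle f,\cM\rangle,\qquad
\mathcal V(f,g)=\langle f\otimes g,\cK\rangle .
\]
We put $\sigma^2(f)=\mathcal V(f,f)$. The natural size of the fluctuations is $\varsigma$, where
\begin{equation}\label{scale}
\varsigma^2=\frac1n\Big\{W(0)^2+\sum_{i=1}^p\Big(\frac{\rho_i}{\tau+\rho_i}\Big)^2W(\rho_i)^2\Big\}.
\end{equation}
We begin with a single LSS.

\begin{thm}\label{T1}
Under Assumptions \ref{A1}--\ref{A3}, we have $0\le\sigma^2(f)\le C\varsigma^2$. If $\sigma(f)\ge c\varsigma$, then
\[
\frac{Y(f)-\mu(f)}{\sigma(f)}\dto N(0,1).
\]
When $|x_{ij}|$ is not almost surely constant, the condition $\sigma(f)\ge c\varsigma$ holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\cD f\ge cW$ on $[0,\infty)$ and $\tr\Sigma^2(\Sigma+\tau I)^{-2}\ge c$;
\item[(ii)] $\sigma(f)\ge cW(0)$, and either $W\le CW(0)$ everywhere or $\cD f\ge cW$ on $[C\tau,\infty)$.
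\end{enumerate}
\end{thm}

The joint approximation needs neither a nondegeneracy condition nor a condition on $T$.

\begin{thm}\label{T2}
Let Assumptions \ref{A1}--\ref{A3} hold for $f_1,\dots,f_h$, with $h$ fixed, and let $\varsigma_1,\dots,\varsigma_h$ be the corresponding scales \eqref{scale}. Put
\[
\mathbf Y_n=\Big(\frac{Y(f_l)-\mu(f_l)}{\varsigma_l}\Big)_{l\le h},\qquad
\Psi_n=\Big(\frac{\mathcal V(f_l,f_{l'})}{\varsigma_l\varsigma_{l'}}\Big)_{l,l'\le h}.
\]
Then $0\preceq\Psi_n\preceq CI$, and the L\'evy--Prokhorov distance between the law of $\mathbf Y_n$ and $N_h(0,\Psi_n)$ tends to zero. In particular, if $\Psi_n\succeq cI$, then $\Psi_n^{-1/2}\mathbf Y_n\dto N_h(0,I)$.
\end{thm}

\begin{remark}
Suppose that $p=O(n)$, that $(H_n)$ is tight and that $|x_{ij}|$ is not constant. Let $f$ be a fixed polynomial, $(1+x)^\eta$, $\log(1+x)$ or a smooth compactly supported function. By (ii), applied to $f$ or $-f$, the CLT holds as soon as $\liminf\sigma(f)>0$. This includes the spiked model of \citet{LHBS22,LHBS23}, now with any $o(n)$ number of spikes. The last assertion of Theorem~\ref{T2} is the joint CLT conjectured after Theorem~3.2 of \citet{LHBS23}, with the mean $\mu(f)$ and with invertibility understood uniformly in $n$.
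\end{remark}

\begin{remark}
As in \citet{NY16}, the mean depends on the eigenvectors of $R$. For example,
\[
\mu(x^2)=\frac1n\Big(\alpha_x\tr RR^\top+\beta_x\sum_iR_{ii}^2\Big),
\]
which is exactly $\E Y(x^2)$. The mean in Theorem~3.1 of \citet{LHBS22} involves the eigenvalues only, so it needs correction when their structural conditions fail.
\end{remark}

\begin{remark}
The side conditions cannot simply be dropped. Take entries $\pm1$, $p=n$ and $\Sigma=\mathrm{diag}(n,n,1,\dots,1)$. Then $\tr B^2$ equals a constant plus $2(\sum_jx_{1j}x_{2j})^2+O_p(\sqrt n)$, so its limit is of $\chi^2$ type. Some nondegeneracy condition is therefore needed even with two spikes.

Next take Gaussian entries, $p=n$, $\Sigma=n^2I$ and $\tau=1$, which violates Assumption~\ref{A2}. A compactly supported $f\ge0$ then sees the hard edge \citep{F93}. If $f\not\equiv0$, the limit of $\tr f(B)$ is nonnegative and nonconstant, hence not Gaussian.

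We also note that for $\Sigma=I$ and $p/n\to\infty$, Assumption~\ref{A2} makes $\tau$ at least of order $p/n$. Our theorems do not describe the finer scale studied by \citet{CP15}.
\end{remark}

\section{Application}\label{s4}

Throughout this section Assumption~\ref{A1} holds and $|x_{ij}|$ is not almost surely constant. Two classical statistics for testing $\Sigma=I$ are the likelihood ratio and Nagao statistics
\[
\mathsf{LR}=\tr B-\log\det B-p,\qquad \mathsf{NT}=\tr(B-I)^2 .
\]
The next two theorems give their distributions, and hence the asymptotic power of the tests, under alternatives with no spike structure.

\begin{thm}[CLT for LR]\label{T3}
Let $c_n$ converge to a limit in $(0,1)$, and let $\Sigma$ be any positive definite matrix. Then $(\mathsf{LR}-\mu_L)/\sigma_L\dto N(0,1)$, where
\begin{align*}
\mu_L&=\tr\Sigma-\log\det\Sigma+(n-p)\log(1-c_n)-\tfrac12\log(1-\alpha_xc_n)+\tfrac12\beta_xc_n,\\
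\sigma_L^2&=n^{-1}\cQ(R-I,R-I)-\log(1-c_n)-\log(1-\alpha_xc_n)-(1+\alpha_x)c_n .
\end{align*}
\end{thm}

\begin{thm}[CLT for NT]\label{T4}
Let $p=O(n)$ and $\tr\Sigma^2\ge cn$. Put $V=R^2+(n^{-1}\tr R-1)R$. Then $(\mathsf{NT}-\mu_N)/\sigma_N\dto N(0,1)$, where
\begin{align*}
\mu_N&=\tr(\Sigma-I)^2+n^{-1}\Big\{(\tr\Sigma)^2+\alpha_x\tr RR^\top+\beta_x\sum_iR_{ii}^2\Big\},\\
\sigma_N^2&=4n^{-1}\cQ(V,V)+2n^{-2}\{(\tr R^2)^2+\alpha_x^2(\tr RR^\top)^2\}.
\end{align*}
\end{thm}

For real data, the variance of $\tr B^2$ implicit here agrees with that of \citet{Yin22}, who assumes six or sixteen moments. Our last application concerns a spectrum with no gap.

\begin{thm}[Power-law spectra]\label{T5}
Let $\rho_i\asymp(n/i)^\gamma$ with $\gamma>0$, and let $p\ge cn$. If $\gamma\le1$, assume also that $p=O(n)$. For $f(x)=(1+x)^\eta$ with $\eta>0$, we have $\{Y(f)-\mu(f)\}/\sigma(f)\dto N(0,1)$, and
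\[
\sigma^2(f)\asymp\begin{cases}1,&2\eta\gamma<1,\\ \log n,&2\eta\gamma=1,\\ n^{2\eta\gamma-1},&2\eta\gamma>1.\end{cases}
\]
\end{thm}

\section{Technical proofs}\label{s5}

\subsection{Normalization}

Replace $R$, $f$ and $W$ by $R/\tau$, $f(\tau\,\cdot)-f(0)$ and $W(\tau\,\cdot)$. We may thus assume that $\tau=1$ and $f(0)=0$. For fixed $n$, all quantities in the theorems are continuous in $R$, by dominated convergence and the bounds below. After halving $\delta$ and adding a sufficiently small multiple of $I$ to $R$, we may assume that $R$ is invertible. The entries are not truncated.

Put
\[
S_j=\frac1n\sum_{k\le j}x_kx_k^*,\qquad S=S_n,\qquad \Delta=R(I+R)^{-1}.
\]
Then $\tr\Delta\le(1-\delta)n$, and $B$ has the same eigenvalues $\lambda_i$ as $R^{1/2}SR^{1/2}$. Let $\E_j$ denote conditional expectation given $x_1,\dots,x_j$. For $z\notin[0,\infty)$ put
\[
r=1+|z|,\qquad \kappa=\frac r{\operatorname{dist}(z,[0,\infty))},\qquad
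s^2=s(r)^2=\frac1n\sum_i\Big(\frac{\rho_i}{r+\rho_i}\Big)^2\le1 .
\]
The notations $U\lesssim V$ and $U=O(V)$ now mean $|U|\le C\kappa^{e}V$, where the exponent $e$ is an absolute constant. Only finitely many such exponents occur, and we choose $q-2$ larger than all of them. The constant $C$ does not depend on $n$, $p$, $R$ or $z$.

\subsection{Some primary definitions and lemmas}

The first two lemmas are proved in the Appendix.

\begin{lemma}\label{Lquad}
Let $x$ be a column of $X$, and let $F,G$ be deterministic matrices. Then
\[
\E(x^*Fx-\tr F)(x^*Gx-\tr G)=\cQ(F,G).
\]
The variances of $x^*Fx$, $x^\top Fx$ and $x^*F\bar x$ are at most $C\|F\|_F^2$, and $\E|Fx|^4\le C\|F\|_F^4$. Moreover, with $\xi=(x^*Fx-\tr F)/\|F\|_F$,
\[
\epsilon(t):=\sup\E|\xi|^2\one_{\{|\xi|>t\}}\to0\qquad(t\to\infty),
\]
where the supremum is over all $n$, all columns and all $F\neq0$.
\end{lemma}

\begin{lemma}\label{Levent}
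Let $n_0=\lceil(1-\delta/4)n\rceil$.
\begin{enumerate}
\item[(i)] There is $c_1>0$ such that $\Omega=\{S_{n_0}+R^{-1}\succeq c_1I\}$ has probability tending to one.
\item[(ii)] For every $L\ge4$, the event $\Omega_L=\{S\preceq L\Delta^{-1}\}$ has probability at least $1-C/L$.
\end{enumerate}
\end{lemma}

Let $\cS$ be the closed convex cone in $\mathbb C$ generated by $1$ and $-z$, and let $\overline\cS$ be its complex conjugate. Choose $|\omega|=1$ so that $\omega\cS$ is symmetric about the positive axis. Then
\begin{equation}\label{cone}
\re(\omega w)\ge\frac{|w|}{2\kappa}\quad(w\in\cS),\qquad
|1+y|\ge\frac{1+|y|}{2\kappa}\quad(y\in\overline\cS).
\end{equation}
Put $\Pi=(bI-zR^{-1})^{-1}$ and $g=n^{-1}\tr\Pi$. Thus $A=b\Pi$ and $b=1/(1+g)$.

\begin{lemma}\label{Ldet}
\begin{enumerate}
\item[(a)] We have $b\in\cS$ and $\delta/(2\kappa^2)\le|b|\le\kappa$. Also $b(-t)\ge\delta$ for $t\ge1$.
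\item[(b)] Let $N=S'+tbI-zR^{-1}$ with $S'\succeq0$ and $t\in[0,1]$. Suppose that $t\ge\delta/8$ or $S'+R^{-1}\succeq c_1I$. Then $x^*N^{-1}x\in\overline\cS$ for all $x$, and
\begin{equation}\label{norms}
\|N^{-1}\|\lesssim1,\qquad\|N^{-1}\|_F\lesssim\sqrt n\,s,\qquad\|N^{-1}\|_1\lesssim n .
\end{equation}
With $g_0=\re(\bar\omega g)\ge0$,
\begin{equation}\label{ward}
\frac{t|b|^2}n\|N^{-1}\|_F^2\le\frac{g_0+|n^{-1}\tr N^{-1}-g|}{g_0+1/(2\kappa)} .
\end{equation}
In particular, $1-n^{-1}\|A\|_F^2\gtrsim1$.
\item[(c)] If $\|R\|+n^{-1}\tr R\le t$, then $\uF$ is supported in $[0,10t]$. The functions $A$, $\cM$ and $\cK(\cdot,z')$ are analytic outside this interval and vanish at infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $b=\int\frac{-z}{x-z}\,d\uF(x)$. The integrand lies in $\cS$ and has modulus at most $\kappa$. The function $b(-t)$ increases in $t>0$ and is at most one. Hence
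\[
1-b(-1)=\frac1n\sum_i\frac{b(-1)\rho_i}{1+b(-1)\rho_i}\le1-\delta .
\]
Since $|z|\ge r/\kappa$ and $|x-z|\le x+r$, \eqref{cone} gives $|b|\ge b(-r)/(2\kappa^2)$.

(b) By \eqref{cone}, $\re(\omega N)\succeq(2\kappa)^{-1}(S'+t|b|I+|z|R^{-1})$. Under either hypothesis, this is at least $C^{-1}\kappa^{-3}\Delta_r^{-1}$, where $\Delta_r=R(rI+R)^{-1}$. Therefore $N^{-1}=\Delta_r^{1/2}G\Delta_r^{1/2}$ with $\|G\|\lesssim1$, and H\"older's inequality gives \eqref{norms}. With $v=N^{-1}x$ we have $x^*N^{-1}x=\overline{v^*Nv}\in\overline\cS$. Finally,
\[
\re(\bar\omega N^{-1})=N^{-1}\re(\omega N)(N^{-1})^*\succeq t\re(\omega b)\,N^{-1}(N^{-1})^*,
\]
and $\re(\omega b)=|b|^2(g_0+\re\omega)$. Taking traces proves \eqref{ward}. The last claim is the case $S'=0$, $t=1$, because $g_0\lesssim1$.

(c) For $|z|>10t$, the map $w\mapsto1-n^{-1}\sum_iw\rho_i/(w\rho_i-z)$ is a contraction of the disc $|w-1|\le1/2$. Its fixed point is analytic in $z$. It agrees with $b$, since $b(iy)\to1$ as $y\to\infty$. Thus $\um=-b/z$ is analytic for $|z|>10t$ and real for real $z$ there, which gives the support. In the same region $n^{-1}\|A\|_F^2\le9t^2/|z|^2<1$. The remaining claims follow from (b) and the Cauchy--Schwarz inequality.
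\end{proof}

We now define the interpolation. Put
\[
Q_j=\{S_j+(1-j/n)bI-zR^{-1}\}^{-1},\qquad
P_j=\{S_{j-1}+(1-j/n)bI-zR^{-1}\}^{-1}.
\]
Thus $Q_0=\Pi$ and $Q_n=(S-zR^{-1})^{-1}$, and $P_j$ depends only on $x_1,\dots,x_{j-1}$.

Let $J=n$ on $\Omega$ and $J=n_0$ otherwise. The event $\{j\le J\}$ is determined by $x_1,\dots,x_{j-1}$. \emph{All statements indexed by $j$ are made on this event.} For large $n$, Lemma~\ref{Ldet}(b) applies there to $Q_{j-1}$, $P_j$, $Q_j$ and, if $j<n$, to $P_{j+1}$. Put
\begin{gather*}
e_j=n^{-1}\tr P_j-g,\qquad \gamma_j=n^{-1}(x_j^*P_jx_j-\tr P_j),\\
b_j=(1+g+e_j)^{-1},\qquad \hat b_j=(1+g+e_j+\gamma_j)^{-1},\qquad
A_j=b_jP_j,\qquad u_j=b_j\gamma_j .
\end{gather*}
By \eqref{cone}, \eqref{norms} and Lemma~\ref{Lquad},
\[
|\hat b_j|\lesssim1,\qquad 1\lesssim|b_j|\lesssim1,\qquad \E_{j-1}|\gamma_j|^2\lesssim s^2/n .
\]
We also have
\begin{equation}\label{bid}
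b-b_j=bb_je_j,\qquad \hat b_j=b_j-b_j\hat b_j\gamma_j=b_j-b_j^2\gamma_j+b_j^2\hat b_j\gamma_j^2 .
\end{equation}

For $j<n$, write $D_j=P_{j+1}-P_j=K_j+Z_j$, where
\[
K_j=Q_j-P_j=-n^{-1}\hat b_jP_jx_jx_j^*P_j,\qquad Z_j=P_{j+1}-Q_j=n^{-1}bQ_jP_{j+1}.
\]
Let $\theta_j=n^{-1}(|P_jx_j|^2+|P_j^*x_j|^2)$, so that $\E_{j-1}\theta_j^2\lesssim s^4$. From \eqref{norms},
\begin{equation}\label{KZ}
\begin{gathered}
\|K_j\|_1=\|K_j\|\lesssim\min(1,\theta_j),\qquad \|Z_j\|\lesssim1/n,\qquad\|Z_j\|_1\lesssim s^2,\\
\|Z_j-n^{-1}bP_j^2\|_1\lesssim(\theta_j+s^2)/n .
\end{gathered}
\end{equation}
In the same way, $\|P_1-\Pi\|_1\lesssim s^2$.

Call an adapted sequence $(\mathsf r_j)$ \emph{negligible} if $|\E_{j-1}\mathsf r_j|+\E_{j-1}|\mathsf r_j|^2\lesssim s^2/n$. For example, adapted terms of size $O((\theta_j+s^2)/n)$ are negligible. By Doob's inequality, a negligible sequence satisfies
\begin{equation}\label{doob}
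\E\max_{k\le J}\Big|\sum_{j\le k}\mathsf r_j\Big|^2\lesssim s^2 .
\end{equation}

\begin{lemma}\label{Lstep}
If $G_j$ depends only on $x_1,\dots,x_{j-1}$ and $\|G_j\|\lesssim1$, then
\[
\tr G_jD_j=bb_je_j\,n^{-1}\tr P_jG_jP_j+\mathsf r_j,
\]
with $(\mathsf r_j)$ negligible.
\end{lemma}

\begin{proof}
Put $t=n^{-1}\tr P_jG_jP_j$ and $\xi=n^{-1}x_j^*P_jG_jP_jx_j-t$. Then $t\lesssim s^2$, $\E_{j-1}\xi=0$ and $\E_{j-1}|\xi|^2\lesssim s^2/n$. By \eqref{KZ},
\[
\tr G_jD_j=(b-b_j)t+(b_j-\hat b_j)t-\hat b_j\xi+O((\theta_j+s^2)/n).
\]
The first term is the stated main term. By \eqref{bid}, the next two are $O(|\gamma_j|+|\xi|)$. They also equal $b_j^2t\gamma_j-b_j\xi+O(|\gamma_j|^2+|\gamma_j\xi|)$. These two descriptions bound their conditional second moment and their conditional mean, respectively.
\end{proof}

Let $\Lambda_j=\min\{n/(n-j),\Lambda\}$, where $\Lambda\ge1$ is a large enough constant times a fixed power of $\kappa$. By \eqref{norms} and \eqref{ward},
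\begin{equation}\label{Lam}
|b|^2n^{-1}\|P_j\|_F^2\le\Lambda_j\qquad\text{if }|e_j|\le1/(2\kappa).
\end{equation}
Since $n^{-1}\sum_{j<n}\Lambda_j\le1+\log\Lambda$, Gronwall's inequality loses only a power of $\kappa$:
\begin{equation}\label{gron}
|h_k|\le\Xi+\frac2n\sum_{j<k}\Lambda_j|h_j|\ \text{ for all }k\le k_1
\quad\Longrightarrow\quad\max_{k\le k_1}|h_k|\lesssim\Xi .
\end{equation}

\begin{lemma}\label{Ltrace}
The variable $e_*=\max_{j\le J}|e_j|$ satisfies $\E e_*^2\lesssim s^2/n^2$.
\end{lemma}

\begin{proof}
Lemma~\ref{Lstep} with $G_j=I$ gives
\[
ne_{j+1}=ne_j+(bb_jn^{-1}\tr P_j^2)\,e_j+\mathsf r_j .
\]
Put $\Xi=|ne_1|+\max_{k<J}|\sum_{j\le k}\mathsf r_j|$. By \eqref{doob}, $\E\Xi^2\lesssim s^2$.

Let $k_1$ be the first $j\le J$ with $|e_j|>1/(2\kappa)$, or $J$ if there is none. For $j<k_1$ we have $|b_j|=|b|/|1+be_j|\le2|b|$. Hence \eqref{Lam} and \eqref{gron} give $\max_{k\le k_1}|ne_k|\lesssim\Xi$. If $k_1<J$, this forces $\Xi/n\gtrsim1$, while $e_*\lesssim1$ always. So $e_*\lesssim\Xi/n$ in every case.
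\end{proof}

Everything above also applies with $R$ replaced by $\min(R,t)$, the matrix obtained by capping its eigenvalues at $t$. We keep the same event $\Omega$, since capping increases $R^{-1}$. Capping does not increase $s$.

In the next lemma, unprimed and primed quantities refer to two spectral parameters and two such populations, capped or not. The $\Theta_i$ are formed from $A$ and $A'$. The symbols $s$, $\kappa$ and $e_*$ denote the larger of their two values.

\begin{lemma}\label{Lcov}
On $\Omega$, the following hold up to errors whose $L^1$ norms are $O(s/n)$:
\begin{gather*}
\frac1{n^2}\sum_j\tr A_jA_j'=-\log(1-\Theta_1),\qquad
\frac{\alpha_x}{n^2}\sum_j\tr A_jA_j'^\top=-\log(1-\alpha_x\Theta_2),\\
\frac1{n^2}\sum_j\sum_i(A_j)_{ii}(A_j')_{ii}=\Theta_3 .
\end{gather*}
Consequently $n^{-2}\sum_j\cQ(A_j,A_j')=\cK$, with the same error.
\end{lemma}

\begin{proof}
Let $(F^\#,\alpha,\Theta)$ stand for $(F,1,\Theta_1)$ or $(F^\top,\alpha_x,\Theta_2)$. Put $U_j=bb'\tr P_jP_j'^\#$. Then
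\[
U_{j+1}-U_j=bb'\{\tr D_jP_j'^\#+\tr D_j'P_j^\#+\tr D_jD_j'^\#\}.
\]
By Lemma~\ref{Lstep}, the first two traces are $O(e_*)$ plus negligible terms. By \eqref{KZ}, the third differs from $\eta_j=\tr K_jK_j'^\#$ by a negligible term, and $\eta_j\lesssim1$.

We have $\eta_j=\hat b_j\hat b_j'\,y\,y'$, where in the two cases
\[
n(y,y')=(x_j^*P_jP_j'x_j,\ x_j^*P_j'P_jx_j),\qquad
n(y,y')=(x_j^*P_jP_j'^\top\bar x_j,\ x_j^\top P_j'^\top P_jx_j).
\]
The conditional means of $y$ and $y'$ are $O(1)$, and their product is $\alpha(n^{-1}\tr P_jP_j'^\#)^2$. Let
\[
\varrho=|\gamma_j|+|\gamma_j'|+|y-\E_{j-1}y|+|y'-\E_{j-1}y'|,\qquad
\bar\eta_j=\alpha b_jb_j'(n^{-1}\tr P_jP_j'^\#)^2 .
\]
Then $\E_{j-1}\varrho^2\lesssim s^2/n$. We claim that $\eta_j-\bar\eta_j$ is $O(\varrho)$, and that it differs by $O(\varrho^2)$ from its linear part in the four centered variables. For $\varrho\le1$ this follows from \eqref{bid}. For $\varrho>1$ it follows from $\eta_j,\bar\eta_j\lesssim1$. Thus $\eta_j-\bar\eta_j$ is negligible, and we obtain the Riccati recursion
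\[
U_{j+1}-U_j=\alpha(U_j/n)^2+O(e_*)+\mathsf r_j .
\]

The sequence $V_j=n\Theta/(1-\alpha\Theta j/n)$ satisfies
\[
V_{j+1}-V_j=\alpha V_jV_{j+1}/n^2=\alpha(V_j/n)^2+O(s^2/n),\qquad U_1-V_1=O(s^2).
\]
Lemma~\ref{Ldet}(b) gives $|V_j|/n\le\Lambda_j$. The Cauchy--Schwarz inequality, \eqref{norms} and \eqref{Lam} give $|U_j|/n\le\Lambda_j+O(e_*)$. Also $|U_j-V_j|\lesssim n$. Subtracting the two recursions and applying \eqref{gron}, we find
\[
\max_{j\le J}|U_j-V_j|\lesssim s^2+ne_*+\max_{k<J}\Big|\sum_{j\le k}\mathsf r_j\Big| .
\]
The right side has expectation $O(s)$. Replacing $bb'$ by $b_jb_j'$ changes $U_j$ by $O(ne_*)$. Finally, $\alpha n^{-2}\sum_jV_j$ is a Riemann sum for
\[
\int_0^1\frac{\alpha\Theta\,dt}{1-t\alpha\Theta}=-\log(1-\alpha\Theta),
\]
with error $O(s^2/n)$. This proves the first two statements.

For the third, let $\dg$ denote the diagonal part of a matrix. The increment of $\tr P_j\dg P_j'$ is
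\[
\tr D_j\dg P_j'+\tr D_j'\dg P_j+\tr D_j\dg D_j' .
\]
Lemma~\ref{Lstep} handles the first two terms. For the last, Lemma~\ref{Lquad} applied to single rows and columns of $P_j$ gives
\[
\E_{j-1}\|\dg K_j\|_F^2\lesssim\frac1{n^2}\sum_i\E_{j-1}\{|(P_jx_j)_i|^4+|(P_j^*x_j)_i|^4\}\lesssim\frac{s^2}n .
\]
Also $\|Z_j\|_F^2\lesssim s^2/n$. Hence $\E\max_{j\le J}|\tr P_j\dg P_j'-\tr\Pi\dg\Pi'|\lesssim s$, and the claim follows as before.
\end{proof}

We next expand the log-determinant. Put
\[
\Phi(z)=\sum_i\log(1-\lambda_i/z),\qquad\Phi^0(z)=n\int\log(1-x/z)\,d\uF(x).
\]
Then
\begin{equation}\label{Phi0}
\Phi^0=\sum_i\log(1+\um\rho_i)-n\log b-n(1-b).
\end{equation}
Indeed, both sides vanish at infinity, and by \eqref{MP} both have derivative $-n\um-n/z$.

\begin{lemma}\label{Lexp}
Let $\zeta_j=\log(1+u_j)-u_j+\frac12\E_{j-1}u_j^2$. On $\Omega$,
\[
\Phi-\Phi^0-\cM=\sum_ju_j+\sum_j\zeta_j+\mathcal R,\qquad\E|\mathcal R|\one_\Omega\lesssim s/n .
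\]
\end{lemma}

\begin{proof}
Let $\ell$ be a continuous branch of $\log\det$ on the convex set $\{N:\re(\omega N)\succ0\}$. Integrating $d\ell=\tr N^{-1}dN$ along segments gives
\begin{align*}
\ell(Q_n^{-1})-\ell(-zR^{-1})&=\Phi,\\
\ell(Q_0^{-1})-\ell(-zR^{-1})&=\sum_i\log(1+\um\rho_i),\\
\ell(Q_j^{-1})-\ell(P_j^{-1})&=\log(1+g+e_j)+\log(1+u_j),\\
\ell(Q_{j-1}^{-1})-\ell(P_j^{-1})&=b(g+e_j)-\frac{b^2}{2n^2}\tr P_j^2+O(s^2/n^2).
\end{align*}
All logarithms are principal, by the cone property. The last line uses \eqref{norms} along the segment.

By \eqref{cone}, $\log(1+g+e_j)=-\log b+be_j+O(e_j^2)$. The terms linear in $e_j$ therefore cancel. Summing over $j$ and using $bg=1-b$ and \eqref{Phi0}, we get
\[
\Phi-\Phi^0=\sum_j\Big\{\log(1+u_j)+\frac{\tr A_j^2}{2n^2}\Big\}+O(ne_*^2+e_*+s^2/n).
\]
Now $\E_{j-1}u_j^2=n^{-2}\cQ(A_j,A_j)$. By Lemma~\ref{Lcov}, $(2n^2)^{-1}\sum_j\{\tr A_j^2-\cQ(A_j,A_j)\}$ equals $\cM$ up to an $L^1$ error $O(s/n)$. Lemma~\ref{Ltrace} bounds the remaining terms.
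\end{proof}

With four moments, $\sum_j\zeta_j$ is too large to be bounded separately at every scale. The next lemma shows that the part of it which matters involves only the eigenvalues near or above that scale. Let
\[
M(t)=\#\{i:\rho_i>t\},\qquad\epsilon_n=n^{-1/4}+\epsilon(n^{1/4})^{1/2}.
\]
Note that $M(t)\le2n$ for $t\ge1$, and that $\epsilon_n\to0$.

\begin{lemma}\label{Lcomp}
Let tildes refer to $\tilde R=\min(R,t)$ at the same $z$, where $t\ge1$ and $r\le Ct$. Put $d=\{M(t)/n\}^{1/2}$. Then
\[
\E\Big|\sum_{j\le J}(\zeta_j-\tilde\zeta_j)\Big|\lesssim\epsilon_n\,d\,s .
\]
The same bound holds with $d=s$ if the tilde quantities are replaced by zero.
\end{lemma}

\begin{proof}
The matrix $G=z(R^{-1}-\tilde R^{-1})$ has rank $M(t)$ and norm at most $C$. The identity $\Pi-\tilde\Pi=\Pi\{(\tilde b-b)I+G\}\tilde\Pi$ gives
\[
(\tilde b-b)(1-n^{-1}\tr A\tilde A)=n^{-1}\tr AG\tilde A .
\]
By Lemma~\ref{Ldet}(b), $\tilde b-b\lesssim d^2$. Next,
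\[
P_j-\tilde P_j=P_j\{(1-j/n)(\tilde b-b)I+G\}\tilde P_j .
\]
This gives $\|P_j-\tilde P_j\|_F\lesssim\sqrt n\,d$ and $b_j-\tilde b_j\lesssim d^2$. Hence $\|A_j-\tilde A_j\|_F\lesssim\sqrt n\,d$. This bound also holds in the second case of the lemma.

Put $U=|u_j|+|\tilde u_j|$ and $V=|u_j-\tilde u_j|$. Then $\E_{j-1}V^2\lesssim d^2/n$ and $\E_{j-1}U^2\lesssim s^2/n$. Choose a deterministic $\eta\lesssim n^{-1/4}s$ that is at least $2n^{-3/4}\max(\|A_j\|_F,\|\tilde A_j\|_F)$. Lemma~\ref{Lquad} gives $\E_{j-1}U^2\one_{\{U>\eta\}}\lesssim\epsilon(n^{1/4})s^2/n$. Therefore
\begin{equation}\label{tail}
\E_{j-1}VU\one_{\{U>\eta\}}\lesssim\epsilon_nds/n .
\end{equation}

With $\mathsf L(u)=\log(1+u)-u+u^2/2$, we have
\[
\zeta_j-\tilde\zeta_j=\mathsf L(u_j)-\mathsf L(\tilde u_j)-\tfrac12(1-\E_{j-1})(u_j^2-\tilde u_j^2).
\]
The number $1+u_j=b_j/\hat b_j$ is a ratio of two elements of $\overline\cS$. It lies in a region $\{w:|\arg w|\le\pi-1/\kappa,\ |w|\gtrsim1\}$, and so does $1+\tilde u_j$. On this region $\log$ has Lipschitz constant $O(1)$. Using this when $U>1/2$, and the Taylor series otherwise,
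\[
|\mathsf L(u_j)-\mathsf L(\tilde u_j)|\lesssim VU\min(1,U)\le\eta VU+VU\one_{\{U>\eta\}} .
\]
By \eqref{tail}, the sum of these terms has expectation $O(\epsilon_nds)$.

For the martingale term, use $|u_j^2-\tilde u_j^2|\le VU$ and split according to whether $U>\eta$. The part with $U>\eta$ is bounded in $L^1$ by \eqref{tail}. The other part has $L^2$ norm at most $\eta(\sum_j\E V^2\one_{\{j\le J\}})^{1/2}\lesssim n^{-1/4}ds$.
\end{proof}

We now decompose the test function by scale.

\begin{lemma}\label{Ltest}
There are a locally finite decomposition $f=\sum_{k\ge0}f_k$ on $[0,\infty)$ and complex measures $\pi_k$ with the following properties.
\begin{enumerate}
\item[(a)] The measure $\pi_k$ is supported in $e^{k-1}\le|1+z|\le e^{k+1}$. Reflection in the real axis maps it to its complex conjugate. The numbers $w_k=\int\kappa^{q-2}\,|d\pi_k|$ satisfy $\sum_{l\le k}w_l\le CW(e^k)$.
\item[(b)] For $x\ge0$, we have $f_k'(x)=\int(x-z)^{-1}d\pi_k$ and $f_k(x)=\int\log(1-x/z)\,d\pi_k$.
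\item[(c)] Let $H$ be analytic outside $[0,\lambda]$, vanish at infinity and be bounded by a multiple of $\kappa^{q-2}$. Then $\int H\,d\pi_k=0$ whenever $1+\lambda<e^{k-1}$, and $\langle f,H\rangle=\sum_k\int H\,d\pi_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(u)=(\cD f)(e^u-1)$ for $u\ge0$. For $u<0$, define $\varphi$ as its Taylor polynomial at $0$ of degree $q-1$, multiplied by a fixed cutoff that equals one near $0$ and vanishes for $u\le-1$.

Take a smooth partition of unity $(\chi_k)_{k\ge0}$ on $\mathbb R$ with uniformly bounded derivatives. Let $\chi_0$ be supported in $(-\infty,1]$, and $\chi_k$ in $[k-1,k+1]$ for $k\ge1$. Set
\[
\varphi_k(u)=\int_{-\infty}^u\chi_k\varphi',\qquad f_k(x)=\int_0^{\log(1+x)}\varphi_k .
\]
Fix an even cutoff $\chi$ that equals one near zero and is supported in $[-1,1]$. For $|v|\le\pi$, let
\[
\tilde\varphi_k(u+iv)=\varphi_k(u)+\chi(v)\sum_{l=1}^{q-2}\varphi_k^{(l)}(u)\frac{(iv)^l}{l!}.
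\]
Direct differentiation gives
\[
|\bar\partial\tilde\varphi_k|\le C|v|^{q-2}\sum_{l=1}^{q-1}|\varphi_k^{(l)}(u)| .
\]

In the coordinates $1+z=e^{u+iv}$, define $\psi_k(z)=\tilde\varphi_k(u+iv)/(1+z)$. This is a $C^1$ function on $\mathbb C$ that equals $f_k'$ on $[0,\infty)$. It vanishes for $|1+z|<e^{k-1}$ and is a multiple of $1/(1+z)$ for $|1+z|>e^{k+1}$. Put
\[
d\pi_k=\pi^{-1}\bar\partial\psi_k\,d^2z=\pi^{-1}\bar\partial\tilde\varphi_k\,du\,dv .
\]
On its support $\kappa\le C/|v|$, so (a) follows from \eqref{weight} and \eqref{doubling}. The Cauchy--Pompeiu formula gives the first identity in (b), and integration in $x$ gives the second.

For (c), apply Stokes' formula to $\psi_k(z)H(z\pm i\varepsilon)$ in the upper and lower half-planes. There is no term at infinity, because the product is $O(|z|^{-2})$. Letting $\varepsilon\downarrow0$ gives $\int H\,d\pi_k=\langle f_k,H\rangle$. This is zero when $\psi_k$ vanishes near $[0,\lambda]$.
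\end{proof}

The last lemma describes the variance. For $m\ge1$ put $F_m=\langle f,A^{\otimes m}\rangle$, where $\otimes$ is the Kronecker product. These matrices are Hermitian, by Lemma~\ref{Ltest}(a) and $A(\bar z)=A(z)^*$. Expanding the logarithms in $\cK$ gives
\begin{equation}\label{chaos}
\sigma^2(f)=\frac1n\cQ(F_1,F_1)+\sum_{m\ge2}\frac{\tr F_m^2+\alpha_x^m\tr F_mF_m^\top}{m\,n^m}.
\end{equation}
The interchange of sum and integral is justified by Lemma~\ref{Ldet}(b). Every term in \eqref{chaos} is nonnegative, so $\sigma$ is a seminorm. Put
\[
\sigma_0^2(f)=\langle f\otimes f,-\log(1-\Theta_1)\rangle=\sum_{m\ge1}\frac{\tr F_m^2}{m\,n^m}.
\]

\begin{lemma}\label{Lvar}
We have $\sigma^2(f)\le C\sigma_0^2(f)\le C\varsigma^2$. If $|x_{ij}|$ is not constant, then $\cQ(F,F)\ge c\|F\|_F^2$ for every $F\succeq0$. If in addition $\cD f\ge cW$ on $[0,\infty)$, then $\sigma^2(f)\ge c\{\varsigma^2-W(0)^2/n\}$.
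\end{lemma}

\begin{proof}
The first inequality is immediate from \eqref{chaos}. The function $(b\rho_i-z)^{-1}$ maps the upper half-plane into itself and is asymptotic to $-1/z$. It is therefore the Stieltjes transform of a probability measure $\nu_i$. This measure has compact support in $[0,\infty)$ and mean $\rho_i$. By \eqref{MP}, $\sum_i\nu_i=pF^{c_n,H_n}$. The eigenvalue of $A(z)$ corresponding to $\rho_i$ is
\begin{equation}\label{Anu}
\frac{b\rho_i}{b\rho_i-z}=\frac{\um\rho_i}{1+\um\rho_i}=\int\frac{x\,d\nu_i(x)}{x-z}.
\end{equation}

\emph{Upper bound.} Write $\um$ and $\um'$ for the values at $z$ and $z'$. Subtracting two copies of \eqref{MP} gives $z-z'=(\um-\um')(1-\Theta_1)/(\um\,\um')$. Also $n^{-1}\tr R\{A(z)-A(z')\}=(\um-\um')\Theta_1/(\um\,\um')$. Hence, by \eqref{Anu},
\[
\frac{\Theta_1}{1-\Theta_1}=\frac1n\sum_i\rho_i\int\frac{x\,d\nu_i(x)}{(x-z)(x-z')}.
\]
Dropping the factors $1/m$ in $\sigma_0^2$ and using Lemma~\ref{Ltest}(b),
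\[
\sigma_0^2(f)\le\frac1n\sum_i\rho_i\int xf'(x)^2\,d\nu_i\le\frac1n\sum_i\rho_i\int\frac{xW(x)^2}{(1+x)^2}\,d\nu_i .
\]
On $x\le30(1+\rho_i)$ we have $W(x)\le CW(\rho_i)$, and
\[
\rho_i\int\frac{x\,d\nu_i}{(1+x)^2}\le\min\Big\{\rho_i^2,\frac{\rho_i}{1+b(-1)\rho_i}\Big\}\le C\Big(\frac{\rho_i}{1+\rho_i}\Big)^2 .
\]
So this range contributes at most $C\varsigma^2$. The remaining range contributes at most $\int_{(30,\infty)}W^2\,d\uF$.

To bound this integral, let $t\ge1$ and $\tilde R=\min(R,t)$. Since $\tilde R\preceq(1+t)\Delta$, we have
\begin{equation}\label{cap}
\|\tilde R\|+n^{-1}\tr\tilde R\le3t .
\end{equation}
By Lemma~\ref{Ldet}(c), the law $\uF$ associated with $\tilde R$ is supported in $[0,30t]$.

The laws associated with $R$ and $\tilde R$ differ by at most $M(t)/n$ in Kolmogorov distance. To see this, use a $pk\times nk$ Gaussian data matrix with the populations $R\otimes I_k$ and $\tilde R\otimes I_k$. The two $nk\times nk$ Gram matrices differ by a matrix of rank at most $kM(t)$. As $k\to\infty$, their spectral distributions converge to the two laws \citep{S95}.

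Thus $\uF((30t,\infty))\le M(t)/n$ for all $t\ge1$, and
\[
\int_{(30,\infty)}W^2\,d\uF\le\frac1n\sum_{\rho_i>1}W(30\rho_i)^2\le C\varsigma^2 .
\]

\emph{Lower bound.} Let $v_x=1+\alpha_x+\beta_x=\operatorname{Var}|x_{ij}|^2>0$. For Hermitian $F$,
\[
\cQ(F,F)=\sum_{i\ne j}(|F_{ij}|^2+\alpha_x\re F_{ij}^2)+v_x\sum_iF_{ii}^2
\ge\min(1,v_x/2)\,(\tr F^2+\alpha_x\tr FF^\top).
\]
If $F\succeq0$, then $\tr FF^\top\ge0$, which proves the bound on $\cQ$.

By \eqref{Anu}, the eigenvalues of $F_1$ are $\int xf'\,d\nu_i\ge c\int x(1+x)^{-1}W\,d\nu_i$. If $\rho_i\le1$, then \eqref{Anu} at $z=-1$ shows that this is at least $cW(0)\rho_i$. If $\rho_i>1$, then \eqref{Anu} at $z=-\rho_i$ gives $\int x(x+\rho_i)^{-1}d\nu_i\ge\delta/2$. Hence $\nu_i([\delta\rho_i/4,\infty))\ge\delta/4$. In both cases the eigenvalue is at least $cW(\rho_i)\rho_i/(1+\rho_i)$. Now keep only the first term of \eqref{chaos}.
\end{proof}

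\subsection{Proof of Theorem \ref{T2}}

Divide each $f_l$ and its weight by $\varsigma_l$, so that $\varsigma_l=1$. Lemma~\ref{Lvar} gives $0\preceq\Psi_n\preceq CI$. By passing to subsequences, we may assume that $\Psi_n\to\Psi$. It then suffices to prove $\mathbf Y_n\dto N_h(0,\Psi)$. Fix $L\ge15$. In Steps 1--4 the constants may depend on $L$.

\medskip\noindent\emph{Step 1: comparison at each scale.}
Consider one test function $f$. Put $t_k=e^{k-2}/(2L)$, and let $k_0$ be the first $k$ with $t_k\ge1$. For $k\ge k_0$, let quantities carrying a tilde and the index $k$ refer to the population $\tilde R_k=\min(R,t_k)$. For $k<k_0$, let them be zero.

Let $k\ge k_0$. On $\Omega_L$, the matrix $\tilde R_k^{1/2}S\tilde R_k^{1/2}$ has norm at most $L(1+t_k)\le e^{k-2}$. By \eqref{cap} and Lemma~\ref{Ldet}(c), the functions $\tilde\Phi^0_k$ and $\tilde\cM_k$ are analytic outside $[0,e^{k-2}]$. So is any kernel $\cK$ in a variable attached to $\tilde R_k$. By Lemma~\ref{Ltest}(c), all these functions integrate to zero against $\pi_k$, and on $\Omega_L$ so does $\tilde\Phi_k$. Therefore, on $\Omega_L$,
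\begin{equation}\label{decomp}
Y(f)-\mu(f)=\sum_k\int\big\{(\Phi-\Phi^0-\cM)-(\tilde\Phi_k-\tilde\Phi_k^0-\tilde\cM_k)\big\}\,d\pi_k .
\end{equation}
A term with $k\ge k_0$ and $t_k\ge\rho_1$ is identically zero. From now on, sums over $k$ run over the remaining, finitely many, indices.

\medskip\noindent\emph{Step 2: summation over scales.}
Put $s_k=s(e^k)$. Let $d_k=\{M(t_k)/n\}^{1/2}$ for $k\ge k_0$, and $d_k=s_k$ for $k<k_0$. On the support of $\pi_k$ we have $r\asymp e^k$, so $s\asymp s_k$. Write $W_k=W(e^k)$.

From \eqref{doubling} and $\varsigma=1$,
\begin{equation}\label{sc1}
d_k\le C\min(1,W_k^{-1}),\qquad W_k\le C\sqrt n .
\end{equation}
Indeed, for $k\ge k_0$, each $\rho_i>t_k$ contributes at least $cW_k^2/n$ to $\varsigma^2$, and there is at least one such $\rho_i$. For $k<k_0$, use $W_k\le CW(0)$ and $W(0)^2\{s(1)^2+1/n\}\le\varsigma^2$.

Let $\vartheta=1/(2a)\le1/2$. By \eqref{doubling}, for $r\ge1$,
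\[
\frac{1+\rho}{r+\rho}\le C\Big(\frac{W(\rho)}{W(r)}\Big)^{\vartheta}.
\]
Apply Jensen's inequality with the weights $n^{-1}\rho_i^2/(1+\rho_i)^2$, whose sum is at most one. This gives
\begin{equation}\label{sc2}
s_k\le C\min(1,W_k^{-\vartheta}).
\end{equation}

Let $\bar w_k=\sum_{l\le k}w_l$, so that $\bar w_k\le CW_k$. For a nonincreasing function $\phi$, we have $w_k\phi(\bar w_k)\le\int_{\bar w_{k-1}}^{\bar w_k}\phi$. We apply this with $\phi(y)=\min(1,y^{-1-\vartheta})$ and with $\phi(y)=y^{-\vartheta}$. Together with \eqref{sc1} and \eqref{sc2}, it yields
\begin{equation}\label{sums}
\sum_kw_kd_ks_k\le C,\qquad\sum_kw_ks_k\le Cn^{(1-\vartheta)/2},\qquad\sum_kw_k\le C\sqrt n .
\end{equation}

\medskip\noindent\emph{Step 3: reduction to a martingale.}
Define
\[
G_j(f)=\sum_k\int(A_j-\tilde A_{j,k})\,d\pi_k,\qquad
\xi_j(f)=\frac1n\{x_j^*G_j(f)x_j-\tr G_j(f)\}\one_{\{j\le J\}}.
\]
The matrix $G_j(f)$ is Hermitian and depends only on $x_1,\dots,x_{j-1}$. Thus the $\xi_j(f)$ are real martingale differences.

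By Lemmas \ref{Lexp} and \ref{Lcomp}, on $\Omega$ the right side of \eqref{decomp} equals $\sum_j\xi_j(f)$ plus an error. By \eqref{sums}, the $L^1$ norm of that error is at most
\[
C\sum_kw_k(\epsilon_nd_ks_k+s_k/n)\le C(\epsilon_n+n^{-1/2})\to0 .
\]

\medskip\noindent\emph{Step 4: the martingale CLT.}
Let $f$ and $g$ be two of the test functions, with coefficients $w_k$ and $w_k'$. Expand $\cQ(G_j(f),G_j(g))$ bilinearly and apply Lemma~\ref{Lcov} to each term. The kernels involving a capped population integrate to zero, by Step~1. Hence, on $\Omega$,
\[
\sum_j\E_{j-1}\xi_j(f)\xi_j(g)=\frac1{n^2}\sum_j\cQ(G_j(f),G_j(g))=\mathcal V(f,g)+\text{error}.
\]
The error has $L^1$ norm at most
\[
\frac Cn\sum_{k,l}w_kw_l'(s_k+s_l)\le Cn^{-\vartheta/2}.
\]
In the same way, the first statement of Lemma~\ref{Lcov} gives
\[
\frac1{n^2}\sum_{j\le J}\|G_j(f)\|_F^2=\sigma_0^2(f)+o_p(1).
\]
This is $O_p(1)$ by Lemma~\ref{Lvar}. By \eqref{norms} and \eqref{sums}, we also have the deterministic bound
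\[
\|G_j(f)\|_F\le C\sqrt n\sum_kw_ks_k\le Cn^{1-\vartheta/2}.
\]
Lemma~\ref{Lquad} now shows that, for every $\varepsilon>0$,
\[
\sum_j\E_{j-1}\xi_j(f)^2\one_{\{|\xi_j(f)|>\varepsilon\}}
\le\epsilon(c\varepsilon n^{\vartheta/2})\,\frac1{n^2}\sum_{j\le J}\|G_j(f)\|_F^2\to0
\]
in probability. The same estimate holds for any fixed linear combination of $G_j(f_1),\dots,G_j(f_h)$.

A martingale array that satisfies this conditional Lindeberg condition, and whose conditional variance converges in probability to a constant, is asymptotically centered normal with that variance \citep[Corollary 3.1]{HH80}. Since $\PP(\Omega)\to1$, the Cram\'er--Wold device gives
\[
\Big(\sum_j\xi_j(f_l)\Big)_{l\le h}\dto N_h(0,\Psi).
\]

We have shown that $\mathbf Y_n$ agrees on $\Omega_L$ with a vector converging in law to $N_h(0,\Psi)$. This limit does not depend on $L$, and $\PP(\Omega_L^c)\le C/L$ with $C$ independent of $L$. Letting $L\to\infty$ completes the proof.\qed

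\subsection{Proof of Theorem \ref{T1}}

The variance bound is in Lemma~\ref{Lvar}, and the CLT is Theorem~\ref{T2} with $h=1$. In case (i), $W(0)^2/n\le C\{\varsigma^2-W(0)^2/n\}$, so Lemma~\ref{Lvar} gives $\sigma(f)\ge c\varsigma$.

Consider case (ii). If $W\le CW(0)$, then $\varsigma\le CW(0)\le C\sigma(f)$. Otherwise put $f_+=f+C'W(0)\log(1+x)$. For a large constant $C'$, we have $\cD f_+\ge cW$ on all of $[0,\infty)$. Lemma~\ref{Lvar} gives $\sigma(f_+)\ge c\varsigma-CW(0)$ and $\sigma(\log(1+\cdot))\le C$. Since $\sigma$ is a seminorm, $\varsigma\le C\sigma(f)+CW(0)\le C\sigma(f)$.\qed

\subsection{Proofs of Theorems \ref{T3}--\ref{T5}}

We return to the original scale. Write $H(z)=\sum_{k\ge1}H_kz^{-k}$ near infinity. The contour form of \eqref{pair} gives
\[
\langle x^k,H\rangle=-kH_k,\qquad\langle\log(\tau+\cdot),H\rangle=H(-\tau).
\]
With $\bar\rho=n^{-1}\tr R$, equation \eqref{MP} gives
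\[
A(z)=-R/z-(R^2+\bar\rho R)/z^2-\cdots .
\]

\begin{proof}[Proof of Theorem \ref{T3}]
Every $\tau\in(0,1]$ satisfies Assumption~\ref{A2}. Take $f(x)=x-\log(\tau+x)$. It has weight $W=C(1+x)$ uniformly in $\tau$, and $\varsigma^2\le C(1+n^{-1}\tr R^2)$. Moreover,
\[
\mu(f)=-\cM(-\tau),\qquad F_1=R-A(-\tau),\qquad F_m=-A(-\tau)^{\otimes m}\quad(m\ge2).
\]
Fix $n$ and let $\tau\downarrow0$. Since $b(-\tau)\ge1-c_n$, we get $A(-\tau)\to I$ and then $b(-\tau)\to1-c_n$. By \eqref{Phi0} and \eqref{chaos},
\[
p\int f\,dF^{c_n,H_n}+\mu(f)-p\to\mu_L,\qquad\sigma^2(f)\to\sigma_L^2 .
\]
Choose $\tau=\tau_n$ so small that both differences are $o(1)$ and $p\tau/\rho_p\to0$. Lemma~\ref{Levent}(i), applied to $R/\tau$, gives $S\succeq c_1I/2$ with probability tending to one. Hence $\tr f(B)-p-\mathsf{LR}=o_p(1)$.

It remains to check nondegeneracy. We have $\sigma_L^2\ge c_n^2/2$. Writing $R-I$ as a difference and using Lemma~\ref{Lvar}, we also have $\sigma_L\ge c(n^{-1}\tr R^2)^{1/2}-C$. So $\sigma_L\ge c\varsigma$, and Theorem~\ref{T1} applies.
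\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $\tau=1+2\bar\rho$, $f(x)=(x-1)^2$ and $W=C(\tau+x)^2$. Since $p=O(n)$, we have $\varsigma^2\le C(1+n^{-1}\tr R^4)$. The expansion of $A$ gives $F_1=2V$, $F_2=-2R\otimes R$ and $F_m=0$ for $m\ge3$. Hence $\sigma^2(f)=\sigma_N^2$. The same expansion gives $p\int f\,dF^{c_n,H_n}+\mu(f)=\mu_N$.

Since $2V+I\succeq R^2$, Lemma~\ref{Lvar} gives $\sigma_N\ge c(n^{-1}\tr R^4)^{1/2}-C$. Also $\sigma_N\ge n^{-1}\tr R^2\ge c$. So $\sigma_N\ge c\varsigma$, and Theorem~\ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
We have
\[
\frac1n\sum_i\frac{\rho_i}{\tau+\rho_i}\le\int_0^{p/n}\frac{du}{1+c\tau u^\gamma},
\]
which is at most $1/2$ for a large constant $\tau$. Case (i) of Theorem~\ref{T1} applies with $W=C(1+x)^\eta$. The indices $i>n$ contribute a bounded amount to $\varsigma^2$. Therefore
\[
\sigma^2(f)\asymp\varsigma^2\asymp\frac1n\sum_{i\le n}(n/i)^{2\eta\gamma},
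\]
which gives the three cases.
\end{proof}

\appendix
\section{Some derivations and calculations}

\begin{proof}[Proof of Lemma \ref{Lquad}]
The moment statements follow by expanding the products. For the last claim, let $x'$ be obtained by truncating the entries of $x$ at level $D$ and centering them. Write
\[
x^*Fx-\tr F=(x'^*Fx'-\E x'^*Fx')+\xi''.
\]
The entries of $x'$ are bounded, so the first term has $L^4$ norm at most $C_D\|F\|_F$ \citep[Lemma B.26]{BS10}. Treating the diagonal and off-diagonal parts of $\xi''$ separately gives
\[
\|\xi''\|_{L^2}\le C\|F\|_F\max_i\|x_i-x_i'\|_{L^4}.
\]
By uniform integrability, the maximum tends to zero uniformly as $D\to\infty$. Let first $t\to\infty$ and then $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Levent}(i)]
We use most of the columns to bound a trace. The rest are used in a small-ball argument, following \citet{KM15}.

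Fix $t\in(0,1)$ and put $n_1=\lceil(1-\delta/2)n\rceil$. Let
\[
G=(S_{n_1}+R^{-1}+tI)^{-1},\qquad\bar g=n^{-1}\E\tr G,
\]
and let $G_{(j)}$ be $G$ with column $j$ removed. These matrices have norm at most $1/t$ and trace at most $n/t$. Removing a column changes the trace by at most $1/t$. By the Efron--Stein inequality, $n^{-1}\tr G-\bar g\to0$ in $L^2$. By Lemma~\ref{Lquad}, the variables $y_j=n^{-1}x_j^*G_{(j)}x_j$ then satisfy $\max_j\E|y_j-\bar g|\to0$.

For $D\succ0$, the map $S'\mapsto\tr S'(S'+D)^{-1}$ is concave and increasing. Since $\E S_{n_1}\preceq I$,
\[
\sum_{j\le n_1}\E\frac{y_j}{1+y_j}=\E\tr S_{n_1}G\le\tr\Delta\le(1-\delta)n .
\]
Thus $\bar g/(1+\bar g)\le1-\delta/2+o(1)$. It follows that $\tr G\le2n/\delta$ with probability tending to one.

Condition on the first $n_1$ columns, on this event. Let $\mathcal E$ be the set of unit vectors $v$ with $v^*(S_{n_1}+R^{-1})v\le t$. Such vectors satisfy $v^*G^{-1}v\le2t$. Below, sums run over the $n_2=n_0-n_1$ indices $n_1<j\le n_0$. For independent random signs $\varepsilon_j$,
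\[
\E\sup_{v\in\mathcal E}\Big|v^*\sum_j\varepsilon_jx_j\Big|\le(2t\,n_2\tr G)^{1/2}\le2n\sqrt{t/\delta}.
\]

Put $\psi(w)=\min(|\re w|,1)+\min(|\im w|,1)$. For a unit vector $v$, we have $\E|v^*x_j|^2=1$ and $\E|v^*x_j|^4\le C$. The Paley--Zygmund inequality gives $\E\psi(v^*x_j)\ge c_2>0$. Symmetrization and the contraction principle \citep[Lemma 6.3 and Theorem 4.12]{LT91} bound the mean of
\[
\sup_{v\in\mathcal E}\Big|\sum_j\{\psi(v^*x_j)-\E\psi(v^*x_j)\}\Big|
\]
by $Cn\sqrt{t/\delta}$. Its variance is at most $Cn$, because $\psi$ is bounded.

Since $n_2\sim\delta n/4$, we can fix $t$ so small that, with probability tending to one, $\sum_j\psi(v^*x_j)\ge c_2n_2/2$ for all $v\in\mathcal E$. As $\psi(w)\le2|w|$, this gives $\sum_j|v^*x_j|^2\ge c_2^2n_2/16$ on $\mathcal E$. Unit vectors outside $\mathcal E$ already satisfy $v^*(S_{n_0}+R^{-1})v>t$. This proves (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{Levent}(ii)]
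We use a version of the barrier method of \citet{BSS12} and \citet{SV13}. Put
\[
N_j=(L-2)\Delta^{-1}+\frac{2j}nI-S_j,\qquad\phi_j=\tr N_j^{-1}+\tr N_j^{-2},
\]
and
\[
G_j=(N_{j-1}+2I/n)^{-1},\qquad y_j=n^{-1}x_j^*G_jx_j .
\]
Let $\mathcal E_0$ be the whole sample space, and define
\[
\mathcal E_j=\mathcal E_{j-1}\cap\{\phi_{j-1}\le n/4\}\cap\{y_j\le1/2\}.
\]
On $\mathcal E_j$ we have $N_j\succ0$, and the Sherman--Morrison formula gives
\[
\phi_j\le\tr G_j+\tr G_j^2+\frac2nx_j^*G_j^2x_j+\frac4nx_j^*G_j^3x_j+\frac4{n^2}(x_j^*G_j^2x_j)^2 .
\]
Comparing eigenvalues shows that, on $\mathcal E_{j-1}$,
\[
\phi_{j-1}\ge\tr G_j+\tr G_j^2+\frac2n\tr G_j^2+\frac4n\tr G_j^3 .
\]
If also $\phi_{j-1}\le n/4$, then $\E_{j-1}(x_j^*G_j^2x_j)^2\le C(\tr G_j^2)^2\le Cn\phi_{j-1}$. Hence $(1+C/n)^{-j}\phi_j\one_{\mathcal E_j}$ is a nonnegative supermartingale. Its initial value is at most $Cn/L$.

By the maximal inequality, the probability that $\phi_j\one_{\mathcal E_j}>n/4$ for some $j$ is at most $C/L$. On $\mathcal E_{j-1}\cap\{\phi_{j-1}\le n/4\}$, we have $\E_{j-1}y_j\le1/4$. Chebyshev's inequality then bounds the conditional probability of $\{y_j>1/2\}$ by $C\phi_{j-1}/n^2$. The expectations of these bounds sum to at most $C/L$.

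Thus $\PP(\mathcal E_n^c)\le C/L$. On $\mathcal E_n$ we have $S\prec(L-2)\Delta^{-1}+2I\preceq L\Delta^{-1}$.
\end{proof}

\end{document}
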